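\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{Set membership with fewer bit probes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s(m,n,t)$ be the least number of bits in which every set of at most $n$
elements from a universe of size $m$ can be stored so that membership is decided
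by $t$ adaptive bit probes. For fixed $t\geq 3$ and growing $n$, the best known
bounds, due to Garg and Radhakrishnan~\cite{GR15}, place the exponent of $m$
between $\frac{1}{t-1}$ and about $\frac{2}{t}$. We prove the following.

\paragraph{For small sets:} For fixed $t\geq 4$,
$s(m,n,t)\leq m^{\frac{1}{t-2}}\,2^{O(\sqrt{n\lg m})}$.
So when $n\to\infty$ and $n=o(\lg m)$, the exponent lies between $\frac1{t-1}$ and
$\frac1{t-2}$. The factor of two between the known bounds shrinks to a single probe.

\paragraph{For all sets:} For all $t\geq 3$ and $n\leq m$, with $k=\floor{2t/3}$,
$s(m,n,t)=O\big(4^k m^{\frac1k}(n\lg\frac{2m}{n})^{1-\frac1k}\big)$.
This lowers the exponent from about $\frac2t$ to about $\frac{3}{2t}$.

\paragraph{Lower bound:} For fixed $t\geq 3$ and $\sqrt{\lg m}\leq n\leq m$,
$s(m,n,t)\geq m^{\frac1{t-1}}n^{1-\frac1{t-1}}\,2^{-O(\sqrt{\lg m})}$.
In particular, three adaptive probes need space $\sqrt{mn}$, up to a factor
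$m^{o(1)}$, throughout this range.
\end{abstract}

\section{Introduction}

A static membership structure encodes a subset $S$ of $[m]=\{1,\ldots,m\}$ as a
string of bits. Given $x\in[m]$, it must decide whether $x\in S$ after looking at
only a few of these bits. One probe is enough if we spend $m$ bits. A set of $n$
elements can be described in about $n\lg\frac mn$ bits, but a constant number of
probes cannot decode so short a description. (All logarithms written $\lg$ are
binary.) With a constant number of probes the space is polynomial in $m$, and the
basic question is what the exponent is.

\begin{definition}
An \emph{$(m,n,s,t)$-scheme} consists of an encoding $\phi(S)\in\{0,1\}^s$ of each
$S\subseteq[m]$ with $|S|\leq n$, and of decision trees $T_1,\ldots,T_m$ of depth at
most $t$ over $s$ Boolean variables, such that $T_x$ accepts $\phi(S)$ exactly when
$x\in S$. We call the $s$ positions \emph{cells}, and a string in $\{0,1\}^s$ a
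\emph{memory}. The least $s$ for which such a scheme exists is $s(m,n,t)$.
Throughout, $1\leq n\leq m$ and $m$ is large.
\end{definition}

Buhrman, Miltersen, Radhakrishnan and Venkatesh~\cite{BMRV} proved that
$s(m,n,t)=\Omega(t\,m^{1/t}n^{1-1/t})$ for $n\leq m^{1-\epsilon}$ and $t\ll\lg m$, and
gave schemes with exponent about $4/t$. Following work of Alon and Feige~\cite{AF} on
two, three and four probes, Garg and Radhakrishnan obtained the bounds below.

\begin{theorem}[\cite{GR15}]\label{thm:GR}
\begin{enumerate}
\item[(a)] $s(m,n,3)=O\big(\sqrt{mn\lg\frac{2m}{n}}\big)$.
\item[(b)] If $t$ is odd, $3\leq t\leq\frac1{10}\lg\lg m$ and $n\leq m^{1-\epsilon}$, then
$s(m,n,t)=O\big(\exp(e^{2t})\,m^{\frac2{t+1}}n^{1-\frac2{t+1}}\lg m\big)$.
\item[(c)] If $t\geq3$ and $n\geq4^t$, then
$s(m,n,t)\geq\frac1{15}m^{\frac1{t-1}(1-\frac{4^t}{n})}$.
\end{enumerate}
\end{theorem}

For fixed $t$ and growing $n$, these have remained the best exponents; see the recent
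account in~\cite{DGPR}. For large $t$, the exponents in (b) and (c) differ by a factor
of two. Our first result removes this factor for sets of size $o(\lg m)$.

\begin{theorem}[Result 1, small sets]\label{thm:small}
For every fixed $t\geq4$,
\[ s(m,n,t)\leq m^{\frac1{t-2}}\,2^{O(\sqrt{n\lg m})}. \]
\end{theorem}

Together with Theorem~\ref{thm:GR}(c), this shows that for $n\to\infty$ with $n=o(\lg m)$,
\[ m^{\frac1{t-1}-o(1)}\leq s(m,n,t)\leq m^{\frac1{t-2}+o(1)}. \]
In other words, the lower bound for $t$ probes is attained with $t+1$ probes. Our
second result places no restriction on $n$ or $t$.

\begin{theorem}[Result 2, all sets]\label{thm:all}
Let $t\geq3$ and $k=\floor{2t/3}$. Then, with an absolute implied constant,
\[ s(m,n,t)=O\Big(4^k\,m^{\frac1k}\Big(n\lg\frac{2m}{n}\Big)^{1-\frac1k}\Big). \]
\end{theorem}

This contains parts (a) and (b) of Theorem~\ref{thm:GR}, and has a smaller exponent
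for $t=6$ and for all $t\geq8$. Both of our schemes are non-explicit, and both make
their probes in just two parallel rounds.

The lower bound in Theorem~\ref{thm:GR}(c) never exceeds $m^{1/(t-1)}$, and for
large $n$ it is overtaken by the bound of~\cite{BMRV}. Our third result supplies the
missing dependence on $n$.

\begin{theorem}[Result 3, lower bound]\label{thm:lower}
For every fixed $t\geq3$ and all $n$ with $\sqrt{\lg m}\leq n\leq m$,
\[ s(m,n,t)\geq m^{\frac1{t-1}}\,n^{1-\frac1{t-1}}\,2^{-O(\sqrt{\lg m})}. \]
\end{theorem}

Combined with Theorem~\ref{thm:GR}(a) and (c), this determines the three-probe
complexity up to a subpolynomial factor: $s(m,n,3)=\sqrt{mn}\cdot m^{\pm o(1)}$ whenever
$n\to\infty$. A lower bound of $\Omega(\sqrt{mn})$ was known for three
\emph{non-adaptive} probes~\cite{GR17}.

The following table lists the value of $\alpha$ when each bound is written as
$n(m/n)^{1/\alpha}\,m^{\pm o(1)}$.
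\begin{center}
\begin{tabular}{l|cccccccc|c}
$t$ & 3&4&5&6&7&8&9&12& general\\ \hline
upper bound of \cite{GR15} & 2&2&3&3&4&4&5&6& $\ceil{t/2}$\\
Result 2 (all $n$) & 2&2&3&4&4&5&6&8& $\floor{2t/3}$\\
Result 1 ($n=o(\lg m)$) & --&2&3&4&5&6&7&10& $t-2$\\
lower bound ($n\to\infty$) & 2&3&4&5&6&7&8&11& $t-1$
\end{tabular}
\end{center}

\paragraph{What remains open:}
One would like to know whether $\alpha=t-1$ is achievable for all $t$ and $n$. We do
not settle this for any $t\geq4$. A gap of one probe remains for $n=o(\lg m)$, and a
factor of about $3/2$ in the exponent remains for larger $n$. We also do not improve
the known bounds for two probes.

\paragraph{New ideas and borrowed ones:}
In both of our schemes a query first reads $k$ bits, called selectors, which point to
one of $2^k$ answer cells. With tables of size $s$ and a universe of size about $s^k$,
Hall's theorem lets us dictate the answers for any small set of elements. This use of
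Hall's theorem comes from~\cite{AF,GR15}. The other probes must reject all remaining
elements. In~\cite{GR15} this is the job of a separate Bloom-type filter, which needs
almost $k$ further probes and is the source of the factor of two. Our starting point is
that only a few selector cells are needed to dictate answers. The others are free, and
can be set so that they help to reject.

For small sets, this makes \emph{one} further probe enough. We give the selector cells
addresses in an integer grid and read their contents as signs. The further probe goes to
the signed sum of the $k$ addresses, and tests whether this sum lies in the subspace $W$
spanned by the addresses that $S$ uses. A cell outside $W$ stores the sign of a linear
functional that vanishes on $W$. The functional is then nonnegative on every term of the
signed sum, so nothing cancels, and the test is passed only if all $k$ addresses lie
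in $W$. The balance between the side and the dimension of the grid is as in Behrend's
construction~\cite{Behrend}.

For large sets $W$ would be the whole space, and we instead spend one probe on each
\emph{pair} of selectors. The tool is the peeling argument from the three-probe scheme
of~\cite{GR15}. What is new is that we peel a small set of hashed addresses in place of
the universe. This lets us apply the argument to every pair, and we show that the
hashing does not spoil Hall's condition.

The lower bound of~\cite{GR15} fixes one cell at each of the first $t-2$ levels, and for
each assignment to these cells finds a small obstruction in the last two probes. We use
the same obstructions. To gain the factor in $n$ we fix nearly $n$ cells, chosen at random
as in cell sampling~\cite{Siegel}. There are now far too many assignments to give each
its own obstruction. Using dependent random choice~\cite{FS}, we find obstructions that
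each handle a sizeable fraction of them.

\subsection{Other related work}

For two probes, the bounds of~\cite{GR15} were improved by Dhamapurkar, Pawar and
Radhakrishnan~\cite{DPR} to $\Omega(m^{1-2/(n+3)})$ and $O(m^{1-1/(n-1)})$, with slightly
better upper bounds for most $n$. Lewenstein, Munro, Nicholson and Raman~\cite{LMNR} gave
explicit schemes with exponent $1/(t-\min\{2\floor{\lg n},n-3/2\})$; see
also~\cite{RSS,DRV}. These works concern $n$ that is small in terms of $t$, and there they
can be stronger than Theorem~\ref{thm:small}. For non-adaptive schemes the best exponent
is $1/\floor{(t-1)/2}$~\cite{GR15,GR17}, and Baig, Kumar, Saw and Tripathi~\cite{BKST}
recently removed the logarithmic factor from that bound.

Dhamapurkar, Garg, Paraashar and Radhakrishnan~\cite{DGPR} showed that $t$ adaptive
\emph{quantum} probes achieve space $O(m^{1/t}(n\lg\frac mn)^{1-1/t})$. By
Theorem~\ref{thm:lower}, for fixed $t\geq 3$ this is polynomially smaller than the
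classical optimum for all $\sqrt{\lg m}\leq n\leq m^{1-\epsilon}$.

\section{The common framework: steering}\label{sec:steering}

Let $H=\ceil{n\lg(em/n)}$. There are at most $2^H$ sets of size at most $n$, and
$H\geq\max\{n,\lg m,2\}$. Both upper bounds use integers $k\geq2$, $\Lambda$, $\lambda$
and $s$ such that
\begin{equation}\label{eq:par}
\Lambda\geq8H,\qquad \lambda=\ceil{30\,(m/\Lambda)^{1/k}},\qquad s\geq\Lambda\lambda .
\end{equation}
We record two consequences:
\begin{equation}\label{eq:cons}
m\lambda^{-k}\leq\frac{\Lambda}{30^k}\leq\frac{\Lambda}{900},
\qquad\qquad
2^H\cdot H\cdot2^{-\Lambda/2}\leq\frac1{32}.
\end{equation}
We use the Chernoff bound in the following form. If $X$ is a sum of independent
indicators and $\gamma\geq2e\,\E[X]$, then $\Pr[X\geq\gamma]\leq2^{-\gamma}$.

\begin{definition}[Steering graph]
A \emph{steering graph} has tables $A_1,\ldots,A_k$ of $s$ cells each, and a table
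$B_\sigma$ of $2^ks$ cells for each $\sigma\in\{\pm1\}^k$. Each $x\in[m]$ is joined to one
cell $a_i(x)$ of each $A_i$, its \emph{selectors}, and to one cell $b_\sigma(x)$ of each
$B_\sigma$, its \emph{answer cells}. The bit in a selector is interpreted as a sign
$\pm1$. Given a memory, the \emph{pattern} of $x$ is the vector $\sigma$ of signs in its
selectors, and the \emph{steered answer} of $x$ is the bit in $b_\sigma(x)$. Reading it
takes $k+1$ probes.

Write $\Gamma(R)$ for the set of cells joined to elements of $R$. The graph is
\emph{expanding} if $|\Gamma(R)|\geq2^k|R|$ for all $R\subseteq[m]$ with $|R|\leq\Lambda$.
\end{definition}

\begin{definition}[Random steering graph with $j$ blocks]
Let $0\leq2j\leq k$ and $M=\Lambda\lambda^2$. For $i=1,\ldots,j$, choose functions
$g_i:[m]\to[M]$, $\alpha_{2i-1}:[M]\to A_{2i-1}$ and $\alpha_{2i}:[M]\to A_{2i}$, and put
\[ a_{2i-1}=\alpha_{2i-1}\circ g_i,\qquad a_{2i}=\alpha_{2i}\circ g_i. \]
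These two selectors form the $i$-th \emph{block}. Choose the functions
$a_{2j+1},\ldots,a_k$ and $b_\sigma$ directly. All function values that we choose are
uniform and independent.
\end{definition}

\begin{lemma}[Steering lemma]\label{lm:steer}
Suppose the graph is expanding, $S\subseteq K\subseteq[m]$ and $|K|\leq\Lambda$. We can
assign values to the selectors of the elements of $K$, and to all answer cells, so that
\begin{enumerate}
\item[(i)] the steered answer of $x\in K$ is $1$ exactly when $x\in S$;
\item[(ii)] every answer cell that holds $1$ lies in $\Gamma(S)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lm:expand}
Under (\ref{eq:par}), the random steering graph with $j$ blocks is expanding with
probability at least $0.9$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:steer}]
By Hall's theorem we can let each $x\in K$ \emph{own} $2^k$ of its $k+2^k$ cells, with no
cell owned twice. Suppose $x$ owns $u$ selectors. Then there are exactly $u$ answer cells
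$b_\sigma(x)$ that it does not own. The index $\sigma$ of such a cell agrees with just one
of the $2^u$ settings of the owned selectors. Since $u<2^u$, some setting agrees with none
of these indices, and we use it. Now $x$ reads an answer cell that it owns, whatever its
other selectors hold. Give the unowned selectors of elements of $K$ arbitrary values. Put
$1$ in the answer cells owned by elements of $S$, and $0$ in all other answer cells.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:expand}]
Fix $R$ with $1\leq|R|=r\leq\Lambda$, and expose the cells of its elements one element at
a time. A \emph{collision} is a cell of the current element that also belongs to an earlier
one. The number of collisions is $X=(k+2^k)r-|\Gamma(R)|$, so $R$ fails to expand only if
$X>kr$. Let $\theta=\sqrt{M/r}$. Then $\theta\geq1$ and
$\theta r/s=\lambda\sqrt{\Lambda r}/s\leq1$.

Given everything exposed earlier, the cells of an element $x$ multiply $\theta^X$ by the
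following expected factors.
\begin{itemize}
\item A selector outside the blocks contributes at most $1+\theta r/s\leq2$.
\item Block $i$ contributes at most $(r/M)\theta^2+2^2=5$. Indeed, $g_i(x)$ repeats an
earlier value with probability at most $r/M$, which causes two collisions. Otherwise the
two selectors are fresh uniform choices.
\item Each of the $2^k$ answer cells contributes at most $1+\theta r/(2^ks)\leq1+2^{-k}$.
\end{itemize}
Hence $\E[\theta^X]\leq(3^ke)^r$, and $\Pr[X>kr]\leq(3^ke\,\theta^{-k})^r$. Since $k\geq2$,
we have $\theta^{-k}=\lambda^{-k}(r/\Lambda)^{k/2}\leq\lambda^{-k}r/\Lambda$. By
(\ref{eq:cons}), the graph fails to be expanding with probability at most
\[
\sum_{r=1}^{\Lambda}\Big(\frac{em}{r}\cdot3^ke\cdot\frac{r}{\lambda^k\Lambda}\Big)^r
\leq\sum_{r\geq1}\big(e^2\,10^{-k}\big)^r<0.1. \qedhere
\]
\end{proof}

\section{Upper bound for small sets: Proof of Theorem~\ref{thm:small}}

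We may assume that $n\leq\lg m$, since otherwise the claim follows from $s(m,n,t)\leq m$.
Put
\[ k=t-2,\qquad L=2^{\lceil\sqrt{(\lg m)/n}\,\rceil},\qquad \Lambda=\max\{8H,\,L^{kn}\}. \]
Let $\lambda$ be as in (\ref{eq:par}), let $d$ be the least integer with
$L^d\geq\Lambda\lambda$, and let $s=L^d$. We index each table $A_i$ by the grid
$Q=\{0,\ldots,L-1\}^d\subseteq\mathbb{R}^d$, so that every $a_i(x)$ is a vector.

\begin{definition}[Signed-sum scheme]
The memory consists of the tables of a steering graph and one more table $C$, indexed by
the integer vectors whose coordinates have absolute value at most $k(L-1)$. The query for
$x$ reads the pattern $\sigma$ of $x$. It accepts if the steered answer is $1$ and
\[ C\big[\sigma_1a_1(x)+\cdots+\sigma_ka_k(x)\big]=1 . \]
This takes $k+2=t$ probes.
\end{definition}

For $S\subseteq[m]$, let $W_S$ be the real span of the vectors $a_i(x)$ with $x\in S$ and
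$i\in[k]$. Let
\[ K_S=\{y\in[m]:a_i(y)\in W_S\text{ for all }i\in[k]\}\supseteq S . \]

\begin{definition}[Admissible graph]
The steering graph is \emph{admissible} if
\begin{enumerate}
\item[(P1)] it is expanding, and
\item[(P2)] $|K_S|\leq\Lambda$ for every $S$ of size at most $n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:small-store}
If the graph is admissible, the signed-sum scheme can store every set of size at most $n$.
\end{lemma}

\begin{lemma}\label{lm:small-exists}
An admissible graph exists.
\end{lemma}

These lemmas imply the theorem. Indeed, the scheme uses at most $(k+4^k+(2k)^d)\,s$ bits,
and $s\leq L\Lambda\lambda\leq31L\Lambda\,m^{1/k}$. As $n\leq\lg m$, both $L$ and $\Lambda$
are $2^{O(\sqrt{n\lg m})}$, and
\[ d\leq1+\frac{\lg(\Lambda\lambda)}{\lg L}=O(\sqrt{n\lg m}). \]
So the space is $m^{1/k}\,2^{O(\sqrt{n\lg m})}$.

\begin{proof}[Proof of Lemma~\ref{lm:small-store}]
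Fix $S$ and write $W=W_S$. For each $a\in Q\setminus W$, the vectors of $W^\perp$ that are
orthogonal to $a$ form a proper subspace of $W^\perp$. Finitely many proper subspaces do not
cover a real vector space. So there is a $w\in W^\perp$ with $\ip wa\neq0$ for all
$a\in Q\setminus W$. Fill the memory as follows.
\begin{itemize}
\item Set $C[v]=1$ exactly when $v\in W$.
\item For $i\in[k]$ and $a\in Q\setminus W$, set $A_i[a]$ to the sign of $\ip wa$.
\item Apply Lemma~\ref{lm:steer} to $S\subseteq K_S$. The selectors that it assigns all have
addresses in $W$, so there is no clash with the previous step. Set any remaining selectors
arbitrarily.
\end{itemize}
Let $y\in[m]$ have pattern $\sigma$, and let $v=\sum_i\sigma_ia_i(y)$. If $y\in K_S$, then
$v\in W$. The query then returns the steered answer, which is correct. If $y\notin K_S$,
then $y\notin S$ and some $a_i(y)$ lies outside $W$. Therefore
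\[ \ip wv=\sum_{i:\,a_i(y)\notin W}\big|\ip w{a_i(y)}\big|>0 . \]
So $v\notin W$, and the query rejects.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:small-exists}]
Take the random steering graph with no blocks. By Lemma~\ref{lm:expand}, (P1) holds with
probability at least $0.9$.

For (P2), fix $S$ and condition on the selectors of its elements. A subspace of dimension
$D$ projects injectively onto some $D$ coordinates, so it contains at most $L^D$ points of
$Q$. Hence $|W_S\cap Q|\leq L^{kn}\leq\Lambda$. The elements outside $S$ now join $K_S$
independently, each with probability at most $(\Lambda/s)^k\leq\lambda^{-k}$. By
(\ref{eq:cons}) and the Chernoff bound,
\[ \Pr\big[\,|K_S\setminus S|\geq\Lambda/2\,\big]\leq2^{-\Lambda/2}. \]
Since $|S|\leq\Lambda/8$, a union bound over $S$ and (\ref{eq:cons}) show that (P2) fails
with probability at most $1/32$.
\end{proof}

\section{Upper bound for all sets: Proof of Theorem~\ref{thm:all}}

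If $t\equiv1\pmod3$, then dropping one probe does not change $\floor{2t/3}$. So we may write
\[ t=3j+u+1,\qquad k=2j+u,\qquad j\geq0,\quad u\in\{1,2\}. \]
Note that $j+2\leq k$. Put $\Lambda=8H$, let $\lambda$ be as in (\ref{eq:par}), and put
$s=2400\Lambda\lambda$. If $\Lambda>m$ or $4^k\geq m$, the theorem follows from
$s(m,n,t)\leq m$. We therefore assume that $\Lambda\leq m$ and $k\leq\lg m\leq H$.

\subsection{Peeling}

\begin{definition}[Filter, core]
A \emph{filter} of \emph{width} $q\in\{1,2\}$ has a finite set $V$ of \emph{items}, $q$
selector tables of $s$ cells each, and some number $p$ of \emph{check tables} of $ps$ cells
each. Each item has one cell in every table. Each check table carries a \emph{label} in
$\{\pm1\}^q$. Given a memory, an item \emph{matches} one of its check cells if the item's
selectors hold the label of that cell's table.

Let $S\subseteq V$. A check cell is \emph{marked} if it belongs to an item of $S$. For
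$S\subseteq K\subseteq V$, an item $y\in K\setminus S$ is \emph{loose} in $K$ if either
\begin{itemize}
\item it has no marked check cell, or
\item it has exactly one marked check cell, and one of its selectors belongs to no other
item of $K$.
\end{itemize}
Start from $K=V$, and delete the first loose item (in some fixed order) for as long as
there is one. The set that remains is the \emph{core} of $S$.
\end{definition}

\begin{lemma}\label{lm:reject}
We can assign signs to some selectors, none of which belongs to an item of the core, with
the following effect. However the other selectors are set, no item outside the core matches
a marked check cell.
\end{lemma}

\begin{proof}
A deleted item with no marked check cell needs no attention. Any other deleted item has
exactly one marked check cell, and has a selector that it shared with no remaining item at
the time of its deletion. Set this selector to disagree with the label of the marked cell's
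table. The selector belongs to no item of the core and to no item deleted later. So
different items use different selectors.
\end{proof}

\begin{lemma}\label{lm:core}
Let $|V|\leq\Lambda\lambda^q$, and fix $S\subseteq V$ with $|S|\leq n$. If all cells of all
items are chosen uniformly and independently, then the core of $S$ has more than $\Lambda$
items with probability at most $2^{-\Lambda/2}$.
\end{lemma}

\begin{proof}
If the core is that large, there is a set $R\subseteq V\setminus S$ of size
$r\geq\Lambda/2\geq n$ such that no item of $R$ is loose in $S\cup R$. Fix a set $R$ of this
size. Let $Y$ be the sum, over the items of $R$, of their numbers of marked check cells. Let
$X$ be $q|S\cup R|$ minus the number of distinct selectors of items of $S\cup R$.

Suppose no item of $R$ is loose. Then $Y\geq r$. If $q=2$, then also $X+Y\geq2r$. To see
this, let $r_1$ items of $R$ have exactly one marked check cell, so that $Y\geq2r-r_1$. In
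each selector table, these $r_1$ items lie in cells used at least twice. A cell used
$c\geq2$ times adds $c-1\geq c/2$ to $X$, so $X\geq r_1$.

Let $\theta_1=s/n$. Let $\theta_2=1$ if $q=1$, and $\theta_2=\max\{1,s/r\}$ if $q=2$. Since
$\theta_1\geq\theta_2\geq1$, the inequalities above give
$\theta_1^Y\theta_2^X\geq(\theta_1\theta_2)^r$.

Given the cells of $S$, the $pr$ check cells of the items of $R$ are marked independently,
each with probability at most $n/(ps)$. Next, expose the at most $4r$ selectors of the items
of $S\cup R$ in turn. Each repeats an earlier one with probability at most $2r/s$. Hence
\[
\E[\theta_1^Y]\leq\Big(1+\frac1p\Big)^{pr}\leq e^r,\qquad
\E[\theta_2^X]\leq\Big(1+(\theta_2-1)\frac{2r}{s}\Big)^{4r}\leq81^r .
\]
The variables $X$ and $Y$ are independent. By Markov's inequality and a union bound, a set
$R$ of size $r$ with no loose item exists with probability at most
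\[ \Big(\frac{e\Lambda\lambda^q}{r}\cdot\frac{81e}{\theta_1\theta_2}\Big)^r . \]
For $q=1$ the quantity in parentheses is $\frac{81e^2}{2400}\cdot\frac nr$. For $q=2$ it is
at most $\frac{81e^2}{2400^2}\cdot\frac n\Lambda$. Both are at most $1/4$, and
$\sum_{r\geq\Lambda/2}4^{-r}\leq2^{-\Lambda/2}$.
\end{proof}

\subsection{The scheme}

\begin{definition}[Block scheme]
Take a steering graph with $j$ blocks. For each $i\in[j]$ and $\pi\in\{\pm1\}^2$, add a table
$C_{i,\pi}$ of $4s$ cells and a function $c_{i,\pi}:[M]\to C_{i,\pi}$. The query for $x$ reads
the pattern $\sigma$ of $x$. It accepts if the steered answer is $1$ and, for every $i\in[j]$,
the cell $c_{i,\pi}(g_i(x))$ with $\pi=(\sigma_{2i-1},\sigma_{2i})$ holds $1$. This takes
$k+1+j=t$ probes.
\end{definition}

For a set $S\subseteq[m]$ we consider $j+1$ filters.
\begin{itemize}
\item For $i\in[j]$, the $i$-th \emph{block filter} has width $2$ and item set $[M]$. The item
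$v$ has selectors $\alpha_{2i-1}(v)$ and $\alpha_{2i}(v)$, and check cells $c_{i,\pi}(v)$. The
table $C_{i,\pi}$ has label $\pi$. Let $K_{S,i}$ be the core of $g_i(S)$.
\item The \emph{last filter} has width $u$ and item set
\[ V_S=\{y\in[m]:g_i(y)\in K_{S,i}\text{ for all }i\in[j]\}\supseteq S. \]
The item $y$ has selectors $a_{2j+1}(y),\ldots,a_k(y)$, and its check cells are its $2^k$ answer
cells. The label of $B_\sigma$ consists of the last $u$ signs of $\sigma$. Let $K_S$ be the core
of $S$.
\end{itemize}

\begin{definition}[Admissible block scheme]
The block scheme is \emph{admissible} if
\begin{enumerate}
\item[(P1)] its steering graph is expanding, and
\item[(P2)] $|K_S|\leq\Lambda$ for every $S$ of size at most $n$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:all-store}
An admissible block scheme can store every set of size at most $n$.
\end{lemma}

\begin{lemma}\label{lm:all-exists}
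An admissible block scheme exists.
\end{lemma}

The scheme uses $(k+4^k+16j)\,s=O(4^k\Lambda\lambda)$ bits. Since $\Lambda\leq m$, we have
$\Lambda\lambda\leq31\,m^{1/k}\Lambda^{1-1/k}$. Also $\Lambda=O(n\lg\frac{2m}{n})$. So the theorem
follows from the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lm:all-store}]
Fix $S$. In the tables $C_{i,\pi}$, put $1$ in exactly the marked cells. Apply
Lemma~\ref{lm:steer} to $S\subseteq K_S$. By part (ii) of that lemma, an answer cell holds $1$
only if it is marked in the last filter. Since $K_S\subseteq V_S$, every selector assigned so far
belongs to a core item of its filter. The $j+1$ filters use different tables. So we can apply
Lemma~\ref{lm:reject} to each of them without any clash. Set the remaining selectors arbitrarily.

There are four kinds of query $y$.
\begin{itemize}
\item If $y\in S$, then all cells $c_{i,\pi}(g_i(y))$ are marked and the steered answer is $1$.
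The query accepts.
\item If $y\in K_S\setminus S$, then the steered answer is $0$.
\item If $y\in V_S\setminus K_S$, then $y$ lies outside the core of the last filter. It matches
the answer cell that it reads, so this cell is unmarked and holds $0$.
\item If $y\notin V_S$, then $g_i(y)\notin K_{S,i}$ for some $i$. The item $g_i(y)$ matches the
check cell that $y$ reads for block $i$, so this cell is unmarked and holds $0$.
\end{itemize}
In the last three cases the query rejects, as it should.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:all-exists}]
Take the random steering graph with $j$ blocks, and choose all values of the functions
$c_{i,\pi}$ uniformly and independently. By Lemma~\ref{lm:expand}, (P1) holds with probability at
least $0.9$. For (P2), fix $S$ and expose the random choices in three stages.

First, expose $g_i(x)$ for $x\in S$ and $i\in[j]$, and then the cells of the block filters. This
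determines the sets $K_{S,i}$. Since $M=\Lambda\lambda^2$, Lemma~\ref{lm:core} shows that each of
them has size at most $\Lambda$, except with probability $2^{-\Lambda/2}$. Assume that they all do.

Second, expose $g_i(y)$ for $y\notin S$. These elements join $V_S$ independently, each with
probability at most $(\Lambda/M)^j=\lambda^{-2j}$. By (\ref{eq:cons}), the expected number that
join is at most $m\lambda^{-2j}\leq\Lambda\lambda^u/900$. By the Chernoff bound, fewer than
$\Lambda\lambda^u/2$ join, except with probability $2^{-\Lambda/2}$. Assume this too. Then
$|V_S|\leq\Lambda\lambda^u$.

Third, expose the last $u$ selectors and the answer cells. These are independent of the earlier
stages. By Lemma~\ref{lm:core}, $|K_S|\leq\Lambda$ except with probability $2^{-\Lambda/2}$.

For each $S$ there are $j+2\leq H$ bad events. By (\ref{eq:cons}), (P2) fails with probability at
most $1/32$.
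\end{proof}

\section{Lower bound: Proof of Theorem~\ref{thm:lower}}

Fix $t\geq3$ and let $\ell=\lceil\sqrt{\lg m}\,\rceil$. Consider an $(m,n,s,t)$-scheme. We may also
store the complement of every bit and the two constants, which replaces $s$ by $2s+2$. So we may
assume that each $T_x$ is a complete binary tree of depth $t$ that returns the last bit it reads.
We have $s\geq n$, because at least $2^n$ sets must be distinguished. We may assume that $s\leq m$,
since otherwise there is nothing to prove.

\begin{proposition}\label{prop:lower}
There is a constant $c=c(t)\geq1$ such that, for large $m$, if $h=\floor{n2^{-c\ell}}$ is positive,
then $m<2^{4t\ell}\,s\,(s/h)^{t-2}$.
\end{proposition}

If $n\geq2^{c\ell}$, the proposition gives $s^{t-1}\geq m\,n^{t-2}\,2^{-O(\ell)}$, which is the
theorem. If $\sqrt{\lg m}\leq n<2^{c\ell}$, then $n$ and $m^{4^t/n}$ are both $2^{O(\ell)}$, and the
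theorem follows from Theorem~\ref{thm:GR}(c).

It remains to prove the proposition. Suppose its conclusion fails, and fix a set $U_0$ of exactly
$\ceil{2^{4t\ell}s(s/h)^{t-2}}$ elements of $[m]$. We choose $c$ at the very end. The implied
constants below depend only on $t$, and in particular not on $c$. We use the following fact twice.
\begin{quote}
(G) Suppose each of $N\geq s$ objects is attached to one of $s$ cells. Then the objects can be split
into at most $2s$ \emph{groups}, each of size at most $2N/s$, so that all objects in a group have the
same cell.
\end{quote}
To see this, cut the objects of each cell into groups of size $\ceil{N/s}$ and at most one smaller
group.

\subsection{Thinning}

A \emph{node of level $i$} is a pair $(x,\tau)$ with $x\in U_0$ and $\tau\in\{0,1\}^i$. We regard it
as a node of $T_x$, and call $x$ its \emph{element}. Its \emph{cell} is the cell that $T_x$ probes
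there. A memory \emph{activates} the node if the first $i$ probes of $T_x$ return $\tau$. We identify
$U_0$ with the set of nodes of level $0$.

\begin{lemma}\label{lm:thin}
For $i=0,\ldots,t-2$ there are a set $U_i$ of nodes of level $i$ and a set $R_i$ of cells such that
\begin{enumerate}
\item[(a)] $|U_i|=\Theta(|U_0|(h/s)^i)$ and $|R_i|=O(h)$;
\item[(b)] the contents of $R_i$ determine which nodes of $U_i$ are activated;
\item[(c)] every memory activates at least $16^{-i}|U_i|$ nodes of $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$ take $R_0=\emptyset$. Suppose we have $U_i$ and $R_i$ for some $i<t-2$, and let $N=|U_i|$.
By (a), $N\geq s$. Group the nodes of $U_i$ by their cells, as in (G). Select each group
independently with probability
\[ p=16^{i+1}(|R_i|+2h)/s=\Theta(h/s). \]
Since $h/s\leq2^{-\ell}$, we have $p\leq1$ for large $m$.

Fix the contents of $R_i$. The number of activated nodes in selected groups is a sum of independent
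variables with values in $[0,2N/s]$. Its mean $\mu$ is at least $16^{-i}pN$. By the Chernoff bound
for the lower tail, it is less than $\mu/2$ with probability at most
\[ \exp\Big(-\frac{\mu}{8\cdot2N/s}\Big)\leq\exp(-|R_i|-2h). \]
Summed over all $2^{|R_i|}$ contents, this is less than $1/4$. By Markov's inequality, more than
$8ps$ groups are selected with probability at most $1/4$, and more than $4pN$ nodes are selected with
probability at most $1/4$. Fix a selection for which none of these events occurs.

Let $U_{i+1}$ consist of both children of every selected node. Let $R_{i+1}$ consist of $R_i$ and the
cells of the selected groups. Then (b) holds, $|R_{i+1}|\leq|R_i|+8ps$, and
$16^{-i}pN\leq|U_{i+1}|\leq8pN$. This gives (a). An activated node has exactly one activated child.
So every memory activates at least $16^{-i}pN/2\geq16^{-i-1}|U_{i+1}|$ nodes of $U_{i+1}$, which
is (c).
\end{proof}

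From now on let $U=U_{t-2}$, $N=|U|$ and $\delta=16^{-(t-2)}$. Let $\F$ be the family of all sets of
the form $\{I\in U:z\text{ activates }I\}$, where $z$ is a memory. By Lemma~\ref{lm:thin},
\begin{equation}\label{eq:family}
N=\Theta(2^{4t\ell}s),\qquad|\F|\leq2^{O(h)},\qquad|X|\geq\delta N\text{ for all }X\in\F .
\end{equation}

\subsection{Obstructions}

Let $I\in U$. Write $a(I)$ for its cell, and $b_0(I)$ and $b_1(I)$ for the cells of its two children.
The \emph{value} of $I$ in a memory $z$ is $z[b_\beta(I)]$, where $\beta=z[a(I)]$. If $z$ activates
$I$, this value is the answer that the scheme gives for the element of $I$. A set $J\subseteq U$ is an
\emph{obstruction} if there is a function $f_J:J\to\{0,1\}$ such that no memory gives every $I\in J$
the value $f_J(I)$.

Apply (G) to $U$ separately for each of the maps $a$, $b_0$ and $b_1$. Call two nodes \emph{adjacent}
if they share a group in one of these three partitions. Each node is adjacent to at most
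$\Delta=6N/s=2^{O(\ell)}$ others. The next lemma is the two-probe argument of~\cite{GR15}, in the form
that we need.

\begin{lemma}\label{lm:obstruction}
Every $Z\subseteq U$ with $|Z|\geq2^{\ell+5}s$ contains a connected obstruction of at most $8\ell$
nodes.
\end{lemma}

\begin{proof}
Within the $a$-groups, form at least $(|Z|-2s)/2$ disjoint ordered pairs of nodes of $Z$. Define a
bipartite multigraph whose vertices are the $b_0$-groups and the $b_1$-groups. The pair $(I,I')$ gives
an edge between the $b_0$-group of $I$ and the $b_1$-group of $I'$. There are at most $v=4s$ vertices.
Since $v^{1/\ell}\leq(4m)^{1/\ell}\leq2^{\ell+1}$, there are more than $v^{1+1/\ell}+2v$ edges.

A multigraph with at most $v$ vertices and more than $v^{1+1/\ell}+v$ edges has a cycle of length at
most $2\ell$. This is the Moore bound, applied to a subgraph of minimum degree above $v^{1/\ell}+1$.
So we can keep removing such cycles until their total length exceeds $v$. Two of the removed cycles
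then share a vertex $P_0$, and they have no common edge.

Identify each vertex with the bit in its cell. Suppose the edge $\{P,P'\}$ comes from the pair
$(I,I')$. Since $a(I)=a(I')$, a memory that gives $I$ and $I'$ the values $\beta$ and $\beta'$
satisfies $(P=\beta)\vee(P'=\beta')$. So by prescribing these two values we can impose any such clause
on the edge. Along a cycle $P_0,P_1,\ldots,P_{q-1},P_0$, impose the clauses
\[ (P_0=\beta)\vee(P_1=0),\quad(P_1=1)\vee(P_2=0),\quad\ldots,\quad(P_{q-1}=1)\vee(P_0=\beta). \]
Together they force $P_0=\beta$. Use $\beta=0$ on one of our two cycles and $\beta=1$ on the other.
The at most $8\ell$ nodes behind their edges then form an obstruction. It is connected, because the
two nodes of a pair are adjacent, and two edges that meet at a vertex each have a node in that group.
\end{proof}

\begin{lemma}\label{lm:popular}
There is a constant $c'=c'(t)>0$ such that the following holds with $\eta=2^{-c'\ell}$. Let
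$\F'\subseteq\F$ be non-empty, and let $D\subseteq U$ with $|D|\leq\delta N/2$. Then some obstruction
of at most $8\ell$ nodes is disjoint from $D$ and is contained in at least $\eta|\F'|$ sets of $\F'$.
\end{lemma}

\begin{proof}
A connected set of $q$ nodes is traced by a walk of $2(q-1)$ steps around a spanning tree. So there
are at most $8\ell N\Delta^{16\ell}=2^{O(\ell^2)}$ connected sets of at most $8\ell$ nodes. Choose $c'$
so that this number is at most $\eta^{-\ell}$. Call such a set \emph{rare} if it is contained in fewer
than $\eta|\F'|$ sets of $\F'$.

Pick $X_1,\ldots,X_\ell$ uniformly and independently from $\F'$, and let
$Z=(X_1\cap\cdots\cap X_\ell)\setminus D$. By (\ref{eq:family}), $|X\setminus D|\geq\delta N/2$ for all
$X\in\F'$. So, by convexity,
\[
\E[|Z|]=\sum_{I\in U}\Pr[I\in X_1\setminus D]^\ell\geq(\delta/2)^\ell N
=2^{-(4t-7)\ell}N=\Omega(2^{7\ell}s).
\]
A rare set lies in $Z$ with probability less than $\eta^\ell$, so the expected number of rare sets in
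$Z$ is at most $1$. Hence, for large $m$, there is a choice in which $|Z|$ exceeds the number of rare
sets in $Z$ by at least $2^{\ell+5}s$. Delete one node from each of these rare sets. By
Lemma~\ref{lm:obstruction}, what is left contains a connected obstruction of at most $8\ell$ nodes. It
is disjoint from $D$ and is not rare.
\end{proof}

\subsection{The hard set}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $c=c'+1$. We choose obstructions in rounds. In each round, let $\F'$ consist of the sets of $\F$
that contain none of the obstructions chosen so far. Let $D$ consist of all nodes of $U$ that have the
same element as some node of a chosen obstruction. If $\F'$ is empty we stop. Otherwise we choose the
next obstruction by Lemma~\ref{lm:popular}.

Each round multiplies $|\F'|$ by at most $1-\eta$. By (\ref{eq:family}), there are $O(h/\eta)$ rounds.
For large $m$, the number of elements involved is therefore at most
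\[ O(h\ell/\eta)=O(n\ell\,2^{-\ell})\leq n . \]
Each element has at most $2^{t-2}$ nodes in $U$. So $|D|\leq2^{t-2}n\leq2^{t-2}s\leq\delta N/2$ in every
round, as Lemma~\ref{lm:popular} requires.

A chosen obstruction lies in a set of $\F$, and no memory activates two nodes of the same level with
the same element. So its nodes have distinct elements. By the choice of $D$, different chosen
obstructions have no element in common. Let $S$ be the set of elements of those nodes $I$, in chosen
obstructions $J$, for which $f_J(I)=1$. Then $|S|\leq n$, and the element of a node $I$ of a chosen
obstruction $J$ lies in $S$ exactly when $f_J(I)=1$.

The set of nodes of $U$ activated by $\phi(S)$ belongs to $\F$, so it contains a chosen obstruction
$J$. The scheme is correct, so $\phi(S)$ gives every $I\in J$ the value $f_J(I)$. This contradicts the
definition of an obstruction.
\end{proof}

\end{document}
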